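\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Exact distribution and sharp limit theorems for the taut string accompanying Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta_{T,r}$ be the taut string accompanying a Wiener process on $[0,T]$ in a strip of width $r$. We study the energy $\int_0^T\varphi(\eta_{T,r}'(t))\,dt$ for an arbitrary Borel function $\varphi$. The weak law of large numbers holds whenever the limiting integral is defined. The strong law holds with a finite limit if and only if
\[
 \int_0^\infty \sup_{|v|\le u}|\varphi(v)|\; u\,e^{-ru}\,du<\infty .
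\]
This settles two questions of Lifshits and Podchishchailov \cite{LP}. The central limit theorem holds if and only if $\int\varphi(u)^2e^{-2r|u|}du<\infty$, and we find its variance. The main tool is the exact joint law of the slopes and lengths of the linear pieces of the string.
\end{abstract}

\section{Introduction and main results}

\subsection{Taut strings}

Take two continuous functions $H^-<H^+$ on an interval, and consider the absolutely continuous functions $h$ that satisfy $H^-\le h\le H^+$ and have prescribed end values. One of them minimizes the energy $\int\varphi(h'(t))\,dt$ for all convex $\varphi$ at once, and it is the only minimizer when $\varphi$ is strictly convex; see \cite{Gra} and \cite[Appendix]{Sch}. This function is the \emph{taut string}.

\subsection{Taut strings accompanying Wiener process}

Let $W$ be a Wiener process and $r>0$. We write $\eta_{T,r}$ for the taut string on $[0,T]$ with boundaries $W\pm r/2$ and end values $0$ and $W_T$. Almost surely all these strings are polygonal (Lemma~\ref{l:basic}), so
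\[
 G_T(\varphi):=\int_0^T\varphi(\eta'_{T,r}(t))\,dt
\]
is a finite sum for every $\varphi:\R\to\R$. For convex $\varphi$ we also consider the minimal energy with a free end,
\[
 I_T(\varphi):=\inf\Big\{\int_0^T\varphi(h')\,dt:\ h\in AC[0,T],\ h(0)=0,\ |h-W|\le r/2\Big\}.
\]

Lifshits and Setterqvist \cite{LS} proved that $G_T/T$ and $I_T/T$ tend to a constant when $\varphi(u)=u^2$. Schertzer \cite{Sch} found that the string regenerates at the $r$-extrema of Neveu and Pitman \cite{NP}. He deduced a law of large numbers and a central limit theorem, with non-explicit constants, for locally bounded $\varphi$ of polynomial growth. Lifshits and Podchishchailov \cite{LP} used results on truncated variation \cite{LM} to identify the limit of $G_T(\varphi)/T$ as
\[
 J(\varphi):=\int_\R\varphi(u)p_r(u)\,du,\qquad
 p_r(u):=r\,\frac{ru\coth(ru)-1}{\sinh^2(ru)} .
\]
Their main theorem gives convergence in probability for convex $\varphi$ such that either $J(\varphi)=\infty$ or $\int\varphi(u)e^{-2\lambda|u|}du<\infty$ for some $\lambda\in(0,r)$. It gives a.s.\ convergence for a.e.\ continuous, locally bounded $\varphi$ of polynomial growth. They also showed that a.s.\ convergence fails for $\varphi(u)=e^{\lambda u}$ with $r<\lambda<2r$. They conjectured that the weak law holds for all convex $\varphi$, and asked for the exact growth rate at which the strong law is lost.

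We answer both questions, without assuming convexity or continuity. From now on $\varphi:\R\to\R$ is an arbitrary Borel function.

\begin{theorem}\label{t:weak}
If $J(\varphi)$ is defined in $[-\infty,+\infty]$, then $G_T(\varphi)/T\to J(\varphi)$ in probability as $T\to\infty$. If $\varphi$ has an affine minorant, then
\[
 \liminf_{T\to\infty}G_T(\varphi)/T=J(\varphi)\quad\text{a.s.}
\]
If $\varphi$ is convex, then $I_T(\varphi)/T\to J(\varphi)$ a.s.
\end{theorem}

Put $\varphi^*(u):=\sup_{|v|\le u}|\varphi(v)|\in[0,\infty]$ for $u\ge0$.

\begin{theorem}\label{t:strong}
If
\begin{equation}\label{test}
 \int_0^\infty\varphi^*(u)\,u\,e^{-ru}\,du<\infty,
\end{equation}
then $J(\varphi)$ is finite and $G_T(\varphi)/T\to J(\varphi)$ a.s. Otherwise
\[
 \limsup_{T\to\infty}|G_T(\varphi)|/T=\infty\quad\text{a.s.}
\]
\end{theorem}

A convex function satisfies $\varphi^*(u)\le|\varphi(u)|+|\varphi(-u)|+C(1+u)$, so the two theorems give the following.

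\begin{cor}
Let $\varphi$ be convex. Then $G_T(\varphi)/T\to J(\varphi)$ in probability. The convergence is almost sure if and only if
\[
 J(\varphi)=\infty\qquad\text{or}\qquad\int_\R|u\,\varphi(u)|\,e^{-r|u|}\,du<\infty .
\]
\end{cor}

\begin{rem}
The density $p_r$ decays like $|u|e^{-2r|u|}$, while \eqref{test} has half of this exponent. The cause is the fixed end. A steep piece in the bulk has to cross the whole strip, whereas the last piece only has to reach its middle.
\end{rem}

To describe the fluctuations, define
\begin{equation}\label{gk}
 g_0(u):=\frac{u}{\sinh(ru)},\qquad g_{k+1}(u):=-\frac{g_k'(u)}{u},
\end{equation}
extended by continuity at zero. Note that $p_r=rg_0g_1$.

\begin{theorem}\label{t:clt}
Suppose that
\begin{equation}\label{L2}
 \int_\R\varphi(u)^2e^{-2r|u|}\,du<\infty,
\end{equation}
and put $\psi:=\varphi-J(\varphi)$, $\Psi(u):=\int_{-\infty}^u\psi p_r$. Then $(G_T(\varphi)-TJ(\varphi))/\sqrt T$ converges in law to a centered normal variable with variance
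\begin{equation}\label{var}
 \sigma^2(\varphi)=\int_\R\Big[r(2g_0g_2-g_1^2)\,\psi^2+4g_2\sinh(ru)\,\psi\Psi+\frac{4g_1\cosh(ru)}{g_0^2}\,\Psi^2\Big]du .
\end{equation}
Conversely, if $(G_T(\varphi)-cT)/\sqrt T$ is bounded in probability as $T\to\infty$ for some $c\in\R$, then \eqref{L2} holds.
\end{theorem}

For the kinetic energy $\varphi(u)=u^2$, where $J=\pi^2/(6r^2)$ by \cite{LP}, we obtain
\begin{equation}\label{kin}
 \sigma^2=\frac1{r^2}\Big(2\zeta(3)+4\zeta'(2)+\frac{\pi^2}{3}\big(5-2\ln(2\pi)\big)\Big)\approx\frac{3.0105}{r^2}.
\end{equation}
For truncated variation, which corresponds to $\varphi(u)=|u-\mu|$, an explicit variance was found in \cite{LM}.

\begin{rem}
For $\varphi(u)=e^{r|u|}(1+|u|)^{-\alpha}$ the strong law holds exactly when $\alpha>2$, and the central limit theorem exactly when $\alpha>1/2$. For general regenerative processes, the role of the cycle maximum in the strong law and of the cycle variance in the central limit theorem is known from Glynn and Whitt \cite{GW1,GW2}. Our task is to turn such conditions into conditions on $\varphi$.
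\end{rem}

Section~\ref{s:geom} collects geometric facts about the string. In Section~\ref{s:law} we find its exact law. Sections~\ref{s:weak}, \ref{s:strong} and~\ref{s:clt} contain the proofs of Theorems~\ref{t:weak}, \ref{t:strong} and~\ref{t:clt}, and Section~\ref{s:kin} derives \eqref{kin}.

Brownian scaling turns the string of width $1$ into the string of width $r$, dividing slopes by $r$ and multiplying times by $r^2$. We therefore take $r=1$ in all proofs and write $\eta_T$ and $p$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Contacts and renewal times}\label{s:geom}

\subsection{Basic notions and properties}

Put $X^\mu_t:=W_t-\mu t$. A continuous function $h$ on an interval is \emph{admissible} if $|h-W|\le\frac12$. A time $t$ is an \emph{upper contact} if $h(t)=W_t+\frac12$, and a \emph{lower contact} if $h(t)=W_t-\frac12$. We call an admissible $h$ \emph{taut} if it is convex near every interior point that is not a lower contact, and concave near every interior point that is not an upper contact. The maximal linear pieces of a polygonal function are its \emph{faces}, and the times separating them are its \emph{knots}. The length of a face is its duration. Each statement below has a mirror version, obtained by changing the signs of $W$ and $h$.

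Part (a) of the next lemma is the usual local characterization of taut strings, cf.\ \cite{DK}. Part (b) is a version with drift of the pinning property in \cite{Sch}.

\begin{lemma}\label{l:basic}
{\rm(a)} A taut string is taut. Two taut functions on a compact interval with the same end values coincide.

{\rm(b)} Let $h$ be taut on $[\alpha,\beta]$, and let $X^\mu$ attain its minimum over $[\alpha,\beta]$ at $s$. If
\begin{equation}\label{pin}
 h(t)-\mu t\ge X^\mu_s+\tfrac12
\end{equation}
at $t=\alpha$ and $t=\beta$, then \eqref{pin} holds on $[\alpha,\beta]$ and $s$ is an upper contact. Inequality \eqref{pin} is automatic if $t$ is an upper contact or $X_t^\mu\ge X_s^\mu+1$.

{\rm(c)} Almost surely, every $\eta_T$ is polygonal with finitely many faces.
\end{lemma}

\begin{proof}
(a) Near a point that is not a lower contact, all chords of the string lie above the lower boundary. If the string exceeded such a chord somewhere, taking the minimum of the two would reduce the kinetic energy. This gives convexity, and concavity is symmetric. If $h_1,h_2$ are taut with equal end values, then on a component of $\{h_1>h_2\}$ the function $h_1-h_2$ is convex and vanishes at both ends. Hence there is no such component.

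(b) A component of the set where \eqref{pin} fails contains no upper contact. So $h(t)-\mu t$ is concave there and equals $X^\mu_s+\frac12$ at both ends, a contradiction. The other assertions follow from admissibility.

(c) Around an upper contact choose an interval with rational ends on which $\eta_T$ is convex. The greatest convex minorant of $W$ on this interval lies between $\eta_T-\frac12$ and $W$, so it meets $W$ at every upper contact. Almost surely, the times where this minorant meets $W$ accumulate only at the ends of the interval \cite{Gro,PR}. Thus upper contacts are isolated, and so are lower ones. The contacts form a compact subset of $(0,T)$, and $\eta_T$ is linear between them.
\end{proof}

If $x$ is an upper contact of a polygonal function $h$, then
\begin{equation}\label{id}
 X^\mu_t-X^\mu_x=\int_x^t(h'-\mu)+\Big(W_t+\tfrac12-h(t)\Big).
\end{equation}
A \emph{$\mu$-run} is a maximal interval made of faces with slopes greater than $\mu$. Let $(x,y)$ be a $\mu$-run of $\eta_T$ with $x>0$. Then $x$ is an upper contact, and $y$ is a lower contact unless $y=T$. By \eqref{id},
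\begin{equation}\label{run}
 X^\mu_t>X^\mu_x\quad(x<t\le y),\qquad
 X^\mu_y-X^\mu_x>\begin{cases}1,&y<T,\\ 1/2,&y=T.\end{cases}
\end{equation}

\subsection{The string on the half-line}

As in \cite{NP,Sch}, put $\rho_0:=0$ and, for $k\ge1$,
\begin{align*}
 \theta_k&:=\inf\{t>\rho_{k-1}:\ \max\nolimits_{[\rho_{k-1},t]}W-W_t=1\},\\
 \rho_k&:=\inf\{t>\theta_k:\ W_t-\min\nolimits_{[\theta_k,t]}W=1\}.
\end{align*}
The increments $\rho_k-\rho_{k-1}$ are i.i.d. By L\'evy's theorem each is distributed as the sum of two independent exit times of $W$ from $(-1,1)$, so it has a density and mean $2$.

Let $\bar s_k$ be the point of maximum of $W$ on $[\rho_{k-1},\theta_k]$, and $s_k$ the point of minimum on $[\theta_k,\rho_k]$. Apply Lemma~\ref{l:basic}(b) on $[\bar s_k,\rho_k]$ with $\mu=0$. It shows that any function taut on $[\rho_{k-1},\rho_k]$ has an upper contact and a local minimum at $s_k$. By Lemma~\ref{l:basic}(a), there is a taut polygonal function $\eta$ on $[0,\infty)$ such that
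\begin{equation}\label{agree}
 \eta_T=\eta\quad\text{on }[0,s_k]\qquad\text{for all }T\ge\rho_k .
\end{equation}
The mirror argument on $[s_{k-1},\theta_k]$ shows that $\bar s_k$ is a lower contact of $\eta$ for $k\ge2$.

Define $k(T)$ by $\rho_{k(T)}\le T<\rho_{k(T)+1}$. Since $\rho_k/k\to2$, both $s_{k(T)}/T$ and $\bar s_{k(T)}/T$ tend to $1$ a.s.

\begin{lemma}\label{l:tight}
Let $F$ be a real-valued measurable functional. For $k=k(T)\ge1$ let
$\Delta(T):=F(T-\rho_{k-1},\,W_{\rho_{k-1}+\,\cdot}-W_{\rho_{k-1}})$. Then $\Delta(T)$ is bounded in probability as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $z_x(t):=\prob(\rho_1\le t<\rho_2,\ |F(t,W)|>x)$. This function is at most $\prob(\rho_2>t)$, so it is bounded, integrable on $[0,\infty)$ and vanishes at infinity. The key renewal theorem holds for all such functions when the step law has a density \cite[Section VI.1]{As}. With the strong Markov property it gives
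\[
 \prob(T\ge\rho_1,\ |\Delta(T)|>x)=\sum_{j\ge0}\E\,z_x(T-\rho_j)\longrightarrow\frac12\int_0^\infty z_x(t)\,dt .
\]
The limit tends to zero as $x\to\infty$, by dominated convergence.
\end{proof}

\section{Exact distribution of taut string's derivative}\label{s:law}

\subsection{The Markov chain of faces}

Let $0<t_1<t_2<\dots$ be the knots of $\eta$, and $t_0:=0$. The $n$-th face has slope $u_n$ and length $\ell_n:=t_n-t_{n-1}$. Put $\eps_n:=\operatorname{sign}(u_{n+1}-u_n)$, so that $\eta(t_n)=W_{t_n}+\eps_n/2$. Define
\[
 m_\pm(\ell):=\pi^2\sum_{j\ge1}(\pm1)^{j+1}j^2e^{-\pi^2j^2\ell/2},\qquad
 B(u):=\frac{2u}{e^{2u}-1}=g_0(u)e^{-u}.
\]

\begin{theorem}\label{t:law}
The sequence $(u_n,\eps_n,\ell_n)$ is a Markov chain. Given $u_n=u$ and $\eps_n=\eps$, the next term $(v,\delta,\ell)$ has the density
\begin{equation}\label{kernel}
 \mathbf 1_{\{\eps(v-u)>0\}}\,\frac{B(\eps v)}{B(\eps u)}\;\ell e^{-v^2\ell/2}\cdot
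 \begin{cases}m_+(\ell),&\delta=\eps,\\ e^{\eps v}m_-(\ell),&\delta=-\eps.\end{cases}
\end{equation}
\end{theorem}

This is an analogue, for two boundaries, of the Poisson description of the Brownian convex minorant due to Groeneboom \cite{Gro} and Pitman and Ross \cite{PR}. Like \cite{PR}, we use Denisov's decomposition and time inversion.

\begin{proof}
\emph{Step 1: the path near a minimum.} Let $\gamma_\ell$ be the centered Gaussian density with variance $\ell$. Let
\[
 \kappa_\ell(x):=2\pi\sum_{j\ge1}je^{-\pi^2j^2\ell/2}\sin(\pi jx).
\]
This is the transition density of $W$ killed outside $(0,1)$, differentiated in the starting point at $0$. By orthogonality, for $\ell=\ell'+\ell''$,
\begin{equation}\label{orth}
 \int_0^1\kappa_{\ell'}(x)\kappa_{\ell''}(x)\,dx=2m_+(\ell),\qquad
 \int_0^1\kappa_{\ell'}(x)\kappa_{\ell''}(1-x)\,dx=2m_-(\ell).
\end{equation}

Define a finite measure $Q^\mu_\ell$ on paths $f\in C[0,\ell]$ as follows. The end value $z=f(\ell)$ has density $q^\mu_\ell(z):=2\ell^{-1}(z-\mu\ell)^+\gamma_\ell(z)$. Given $z$, the path $f(t)-\mu t$ is a three-dimensional Bessel bridge from $0$ to $z-\mu\ell$. For all $u>\mu$ and $z$ with $x:=z-u\ell\in(0,1)$ we have
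\begin{equation}\label{strip}
 q^\mu_\ell(z)\;Q^\mu_\ell\big(0\le f(t)-ut\le1\text{ on }[0,\ell]\,\big|\,z\big)=\kappa_\ell(x)\,e^{-ux-u^2\ell/2}.
\end{equation}
Indeed, the bridge can be written as $tZ(1/t-1/\ell)$, where $Z$ is a three-dimensional Bessel process started at $z/\ell-\mu$. The event $\inf Z\ge u-\mu$ has probability $x/(z-\mu\ell)$. Given this event, $Z-(u-\mu)$ is again such a Bessel process, so $f(t)-ut$ is a Bessel bridge from $0$ to $x$. The latter stays below $1$ with probability $\kappa_\ell(x)/q^0_\ell(x)$. Multiplying these factors gives \eqref{strip}.

Let $\tau$ be the point of minimum of $X^\mu$ on $[\alpha,\beta]$. Consider the backward path $W_{\tau-\,\cdot}-W_\tau$ and the forward path $W_{\tau+\,\cdot}-W_\tau$, run to the ends of the interval. The joint law of $\tau$ and these paths is
\begin{equation}\label{den}
 \tfrac12\,dt\;Q^{-\mu}_{t-\alpha}\otimes Q^{\mu}_{\beta-t}.
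\end{equation}
For $\mu=0$ this is Denisov's theorem \cite{De}: $\tau$ has the arcsine law and, given $\tau$, the paths are independent meanders. Here we use that $Q^0_\ell$ is $\sqrt{2/(\pi\ell)}$ times the meander law \cite{Im}. The Cameron--Martin formula then gives \eqref{den} for all $\mu$.

Let $\mathbf n_\mu$ be the It\^o measure of the excursions of $X^\mu$ above its running minimum, with the decrease of that minimum as local time. It is the limit, as $x\downarrow0$, of $x^{-1}$ times the law of $x+X^\mu$ killed at zero. Thus $\mathbf n_\mu(\text{length}>\ell)$ is the mass of $Q^\mu_\ell$, and
\begin{equation}\label{height}
 \mathbf n_\mu(\text{height}\ge d)=\frac{2\mu}{e^{2\mu d}-1}.
\end{equation}
Start the running minimum at time $\alpha$. By the compensation formula, the mean measure of the triples (starting time, backward path, excursion) is a product with last factor $\mathbf n_\mu$. Restricting to the excursion that straddles $\beta$ and comparing with \eqref{den}, we find that this mean measure is
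\begin{equation}\label{den2}
 \tfrac12\,dt\;Q^{-\mu}_{t-\alpha}\otimes\mathbf n_\mu .
\end{equation}

\emph{Step 2: recognizing the knots.} Fix $n$ and signs $\eps_1,\dots,\eps_n$. By symmetry assume $\eps_n=1$. For arbitrary $0<t_1<\dots<t_n$, let $h$ be the polygon with vertices $(0,0)$ and $(t_i,W_{t_i}+\eps_i/2)$, and let $u_1,\dots,u_n$ be its slopes. We claim that the $t_i$ are the first $n$ knots of $\eta$, with these signs, if and only if
\begin{itemize}
\item[(i)] $h$ is admissible and $\eps_i(u_{i+1}-u_i)>0$ for $i<n$;
\item[(ii)] for some $\mu>u_n$, the process $X^\mu_t-X^\mu_{t_n}$, $t\ge t_n$, reaches $1$ before becoming negative.
\end{itemize}
Note that (ii) remains true when $\mu$ decreases towards $u_n$.

For the true knots (i) is clear. To get (ii), take $\mu\in(u_n,u_{n+1})$ and apply \eqref{id} on the $\mu$-run of $\eta$ that starts at $t_n$. If this run is finite, it ends at a lower contact. If it is infinite, then $\mu<0$, because $\eta$ has local minima at all $s_k$, and so $X^\mu_t\to\infty$. In both cases (ii) follows.

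Conversely, assume (i) and (ii). Extend $h$ with slope $\mu$ up to the time $\beta$ at which the level $1$ is reached. The extension is taut, with an upper contact at $t_n$ and a lower contact at $\beta$. Hence it meets $\eta$ in $[t_n,\beta]$, and $h=\eta$ on $[0,t_n]$ by Lemma~\ref{l:basic}(a). Lemma~\ref{l:basic}(b) on $[t_n,\beta]$ shows that the next slope of $\eta$ is at least $\mu>u_n$. This proves the claim.

\emph{Step 3: the density.} Restrict $(t_i,u_i)_{i\le n}$ to a small box on which the inequalities in (i) hold. We take it so small that there are constants $c_i,\mu_i$ satisfying, throughout the box,
\[
 0=c_1<t_1<c_2<\dots<c_n<t_n,\qquad \eps_iu_i<\eps_i\mu_i<\eps_iu_{i+1}\quad(i<n).
\]
Fix also a constant $\mu_n$ that exceeds $u_n$ on the box. We compute the mean number of configurations in the box that satisfy (i), and (ii) with $\mu=\mu_n$. By Step 2 this number is $0$ or $1$.

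By (i), for $i<n$ the time $t_i$ is the point of minimum of $\eps_iX^{\mu_i}$ on $[c_i,c_{i+1}]$. The time $t_n$ starts an excursion of $X^{\mu_n}$ above its minimum since $c_n$, and this excursion reaches $1$. The increments of $W$ on the intervals $[c_i,c_{i+1}]$ and $[c_n,\infty)$ are independent. By \eqref{den}--\eqref{den2}, each knot contributes $dt_i/2$ and the final excursion contributes $B(\mu_n)$. Each piece of path between a knot and a neighbouring $c_i$ contributes a measure $Q$.

Consider the $i$-th face, $i\ge2$, with slope $u$ and length $\ell$, and suppose that $\eps_{i-1}=1$. The point $c_i$ cuts it into pieces of lengths $\ell',\ell''$, over which $W$ has increments $z',z''$. Put $x:=z'-u\ell'$. Since $u\ell=z'+z''+(\eps_i-1)/2$, we have $dz'dz''=\ell\,du\,dx$. By \eqref{strip}, admissibility on the first piece has weight $\kappa_{\ell'}(x)e^{-ux-u^2\ell'/2}$. On the second piece, read backwards from $t_i$, it has weight
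\[
 \kappa_{\ell''}(x)e^{ux-u^2\ell''/2}\ \ \text{if }\eps_i=1,\qquad
 \kappa_{\ell''}(1-x)e^{-u(1-x)-u^2\ell''/2}\ \ \text{if }\eps_i=-1.
\]
We integrate in $x$ using \eqref{orth}. The case $\eps_{i-1}=-1$ is symmetric, and the first face is a single backward piece with $x=\frac12$. The resulting density of $(\ell_i,u_i)_{i\le n}$ is $B(\mu_n)\Pi_n$, where
\[
 \Pi_n:=\tfrac12\ell_1\kappa_{\ell_1}(\tfrac12)e^{(\eps_1u_1-u_1^2\ell_1)/2}
 \prod_{i=2}^n\ell_i\,m_{\eps_{i-1}\eps_i}(\ell_i)\,e^{((\eps_i-\eps_{i-1})u_i-u_i^2\ell_i)/2}.
\]
Subdividing the box, we may take for $\mu_n$ the least multiple of $2^{-j}$ exceeding $u_n$. Let $j\to\infty$. By Step 2 and monotone convergence, the first $n$ terms of the sequence have density $B(\eps_nu_n)\Pi_n$. The ratio of these densities for $n+1$ and $n$ is \eqref{kernel}, because $B(-v)=e^{2v}B(v)$.
\end{proof}

\subsection{Cycles}

For $k\ge1$ put $a_k(u):=\int_0^\infty\ell^ke^{-u^2\ell/2}m_+(\ell)\,d\ell$, so that $a_{k+1}=-a_k'/u$. Termwise integration and the partial fraction expansions of $u\coth u$ and $u/\sinh u$ give
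\[
 a_1(u)=\frac{(u\coth u)'}{u},\qquad \int_0^\infty\ell^ke^{-u^2\ell/2}m_-(\ell)\,d\ell=g_k(u)\quad(k\ge1).
\]
A direct computation yields
\begin{equation}\label{id1}
 a_1+g_1\cosh u=1,\qquad g_1\sinh u=-g_0'/g_0,\qquad -B'/B=a_1+e^ug_1 .
\end{equation}
Applying $-u^{-1}d/du$ once and twice to the first identity, we get
\begin{equation}\label{id2}
 g_0^2(a_2+g_2\cosh u)=p,\qquad g_0^2(a_3+g_3\cosh u)=2g_0g_2-g_1^2 .
\end{equation}
We also note that $g_k(u)\asymp(1+|u|)^{1-k}e^{-|u|}$ for each $k\ge0$.

By the last identity in \eqref{id1}, Theorem~\ref{t:law} can be restated as follows. A particle moves along the axis of slopes at unit speed, starting from $u_1$ in direction $\eps_1$. When it is at $u$ with direction $\eps$, it emits a face of slope $u$ and length in $d\ell$
\begin{itemize}
\item at rate $\ell e^{-u^2\ell/2}m_+(\ell)\,d\ell$, keeping its direction;
\item at rate $e^{\eps u}\ell e^{-u^2\ell/2}m_-(\ell)\,d\ell$, turning back.
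\end{itemize}
The emitted faces are the second, third, and later faces of $\eta$.

Let $S_0<S_1<\dots$ be the knots at which the slope changes from negative to positive. The slopes are a.s.\ nonzero, so every $s_k$ is such a knot. These knots correspond to the upward passages of the particle through $0$. Hence the \emph{cycles}, that is, the sequences of faces between $S_{i-1}$ and $S_i$, are i.i.d.\ and independent of $S_0$. Put
\[
 Y_i(\varphi):=\int_{S_{i-1}}^{S_i}\varphi(\eta'(t))\,dt,\qquad Y:=Y_1 .
\]

\begin{lemma}\label{l:cycle}
During a cycle, the mean number of passages of the particle through $u$ in each direction is $g_0(u)^2$. For $\varphi\ge0$ we have $\E Y(\varphi)=2J(\varphi)$. In particular, $\E(S_1-S_0)=2$.
\end{lemma}

\begin{proof}
The particle traces a closed loop, so the two mean numbers have a common value $n(u)$, and $n(0)=1$. After a downward passage through $u>0$, the particle reaches $0$ without turning with probability $\exp(-\int_0^ue^{-x}g_1(x)dx)$. It then does not return to $u$ during the cycle. This bound and its mirror version show that $n$ is locally bounded.

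For $u<v$, the number of upward passages through $v$, minus that through $u$, equals the number of upward turns in $(u,v)$ minus the number of downward turns there. As the speed is $1$, the compensation formula gives
\[
 n(v)-n(u)=\int_u^vn(x)\,(e^{-x}-e^x)\,g_1(x)\,dx .
\]
By \eqref{id1}, $n=g_0^2$. The same formula and \eqref{id2} give
\[
 \E Y(\varphi)=\sum_{\eps=\pm1}\int_\R g_0^2\,(a_2+e^{\eps u}g_2)\,\varphi\,du=2J(\varphi).\qedhere
\]
\end{proof}

\begin{rem}
In the same way, a cycle has on average $2\int g_0^2=2\pi^2/3$ faces. So the string of width $r$ has asymptotically $\pi^2/(3r^2)$ knots per unit time.
\end{rem}

\section{Weak law of large numbers}\label{s:weak}

Define $N(T)$ by $S_{N(T)}\le T<S_{N(T)+1}$, with $N(T):=0$ for $T<S_0$. Then $N(T)/T\to\frac12$ a.s. If $k=k(T)\ge1$, then $s_k\le S_{N(T)}$, and \eqref{agree} gives
\begin{equation}\label{dec}
 G_T(\varphi)=\int_0^{S_0}\varphi(\eta')\,dt+\sum_{i=1}^{N(T)}Y_i(\varphi)+\Delta(T),
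\end{equation}
where
\[
 \Delta(T):=\int_{s_k}^T\varphi(\eta_T')\,dt-\int_{s_k}^{S_{N(T)}}\varphi(\eta')\,dt .
\]
The strings built from the process restarted at $\rho_{k-1}$ also have an upper contact at $s_k$. By Lemma~\ref{l:basic}(a), they coincide with $\eta_T$ and $\eta$ to the right of $s_k$. Hence Lemma~\ref{l:tight} applies, and $\Delta(T)$ is bounded in probability \emph{for every Borel $\varphi$}.

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Convergence in probability follows from \eqref{dec}, Lemma~\ref{l:cycle} and the law of large numbers for the sequences $Y_i(\varphi^+)$ and $Y_i(\varphi^-)$. The same law and the monotonicity of $t\mapsto\int_0^t\varphi^\pm(\eta')$ give
\begin{equation}\label{erg}
 \frac1t\int_0^t\varphi(\eta'(s))\,ds\to J(\varphi)\qquad\text{a.s.}
\end{equation}

For the other two assertions we may assume $\varphi\ge0$. Indeed, an affine function $c_0+c_1u$ has $J=c_0$. Its contribution to the energy of an admissible $h$ with $h(0)=0$ is $c_0T+c_1h(T)=c_0T+o(T)$ a.s., uniformly in $h$.

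Now $G_T(\varphi)\ge\int_0^{s_{k(T)}}\varphi(\eta')$, so \eqref{erg} gives $\liminf G_T/T\ge J$ a.s. Equality holds because convergence in probability implies a.s.\ convergence along a subsequence.

Finally, let $\varphi$ be convex and $k=k(T)\ge2$. Every competitor $h$ in the definition of $I_T$ meets $\eta$ at some $t\in[\bar s_k,s_k]$, since $\eta$ crosses the strip on this interval. By Lemma~\ref{l:basic}(a), $\eta$ is the taut string on $[0,t]$ for its end values, so its energy there is at most that of $h$. As $\eta$ is itself a competitor,
\[
 \int_0^{\bar s_k}\varphi(\eta')\,dt\le I_T(\varphi)\le\int_0^T\varphi(\eta')\,dt .
\]
It remains to apply \eqref{erg}.
\end{proof}

\section{Strong law of large numbers}\label{s:strong}

We say that a process $X$ has a \emph{rise $d$} on an interval if $X_y-X_x\ge d$ for some $x<y$ in that interval. Put $\widehat X^\mu_t:=-W_t-\mu t$. Excursions are taken above the running minimum.

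\begin{lemma}\label{l:rise}
{\rm(a)} Let $\Lambda_\mu$ be the total length of the excursions of $X^\mu$ that start before $\rho_2$ and reach $\frac12$. Then $\E\Lambda_\mu\le C\mu e^{-\mu}$ for $\mu\ge1$.

{\rm(b)} For $d>0$ and $\mu\ge1$, the probability that $X^\mu$ has a rise $d$ on $[0,2]$ is at most $C_d\,\mu^2e^{-2\mu d}$.

{\rm(c)} For large $\mu$, the probability that $X^\mu$ has a rise $\frac12$ on $[0,1]$ is at least $c\mu^2e^{-\mu}$.
\end{lemma}

\begin{proof}
The local time satisfies $L_t\le\mu t+\max_{[0,t]}|W|$. By Doob's inequality, $\E L_2$ and $\E L_{\rho_2}$ are at most $C\mu$. Now (b) follows from \eqref{height} and the compensation formula.

An excursion conditioned to reach $\frac12$ climbs to this level as a diffusion with drift $\mu\coth(\mu x)\ge\mu$, and then returns with drift $-\mu$. Its mean length is therefore at most $1/\mu$, and (a) follows in the same way.

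If $W_1\le\mu/2$, then $L_1\ge\mu/2$. So the probability in (c) is at least $1-\exp(-\mu^2/(e^\mu-1))-e^{-\mu^2/8}$.
\end{proof}

Since $\varphi^*$ is monotone, condition \eqref{test} is equivalent to $\sum_n\varphi^*(n)ne^{-n}<\infty$.

\subsection{Sufficiency}

Assume \eqref{test}. Then $\int|\varphi|p<\infty$. Let $\rho_1\le T<\rho_2$ and $n\ge1$. As $\eta_T$ has a local minimum at $s_1$, any $n$-run that meets $(s_1,T)$ starts in $[s_1,T)$. By \eqref{run}, it lies within one of the excursions counted in $\Lambda_n$. The same holds for the $n$-runs of $-\eta_T$, with the analogous quantity $\widehat\Lambda_n$ for $\widehat X^n$. Thus, for all such $T$,
\[
 \int_{s_1}^T|\varphi(\eta_T')|\,dt\le R_1:=\varphi^*(1)\rho_2+\sum_{n\ge1}\varphi^*(n+1)(\Lambda_n+\widehat\Lambda_n),
\]
and $\E R_1<\infty$ by Lemma~\ref{l:rise}(a). Restarting $W$ at $\rho_{k-1}$, we obtain variables $R_k$ distributed as $R_1$ such that
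\[
 \Big|G_T(\varphi)-\int_0^{s_k}\varphi(\eta')\,dt\Big|\le R_k,\qquad\rho_k\le T<\rho_{k+1}.
\]
The Borel--Cantelli lemma gives $R_k/k\to0$ a.s. Together with \eqref{erg}, this proves the first part of Theorem~\ref{t:strong}.

\subsection{Necessity}

As in the counterexample of \cite{LP}, divergence comes from steep final faces. We need their frequency up to a constant factor. Since $\varphi$ may change sign, we must also show that the other faces do not cancel their contribution. Put
\[
 O_j:=\sup\{|G_T(\varphi)-G_{T'}(\varphi)|:\ T,T'\in[2j,2j+2]\},\qquad j\ge1.
\]
A \emph{$j$-event} is an event determined by the increments of $W$ on $[2j,2j+2]$. Such events are independent for different $j$.

\begin{lemma}\label{l:osc}
The following hold with constants independent of $j$.

{\rm(a)} For $|v|\le V$ there is a $j$-event of probability at least $c_V>0$ on which $O_j\ge|\varphi(v)|$.

{\rm(b)} There is $b\in(0,1)$ with the following property. If $|v|$ is large enough and $\varphi^*(|v|)\le2|\varphi(v)|$, then on a $j$-event of probability at least $cv^2e^{-|v|}$,
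\[
 O_j\ge\frac{|\varphi(v)|}{4|v|}-3\varphi^*(b|v|).
\]
\end{lemma}

\begin{proof}
Shift the origin so that the interval becomes $[0,2]$ and $W_0=0$. The strings now start at time $-2j$. By Lemma~\ref{l:basic}(a), two of them with a common upper contact coincide to the left of it.

(a) Take the event that $X^v$ stays within $1/20$ of the polygon with vertices
\[
 (0,0),\quad(\tfrac14,-2),\quad(\tfrac12,-\tfrac54),\quad(\tfrac32,-\tfrac54),\quad(2,-\tfrac74).
\]
By the Cameron--Martin formula, its probability is bounded below for $|v|\le V$. On this event $X^v$ attains its minimum over $[0,2]$ at some $s<\frac12$. Moreover $X^v_0\ge X_s^v+1$, and $X^v\le X^v_s+1$ on $[s,2]$. The value $X^v_s+\frac12$ is taken at some $T'\in(s,\frac12)$ and some $T\in(\frac32,2)$.

By Lemma~\ref{l:basic}(b), $s$ is an upper contact of both $\eta_{T'}$ and $\eta_T$. After $s$ both are segments of slope $v$, since these segments are admissible and have the required end values. Hence $G_T-G_{T'}=(T-T')\varphi(v)$, with $T-T'>1$.

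(b) By symmetry let $v>0$. Put $q:=1.1$ and $\chi:=(1+q)^2/(4q)\in(1,2)$. Fix $b\in(1/\chi,1)$ and set $\mu:=bv$. Consider three events.
\begin{itemize}
\item[$E_1$:] $\min_{[0,1]}W\le\min(W_0,W_1)-1$, and neither $X^\mu$ nor $\widehat X^\mu$ has a rise $\frac12$ on $[0,1]$.
\item[$E_2$:] $X^v$ has a rise $\frac12$ on $[1,2]$.
\item[$E_3$:] $X^\mu$ or $\widehat X^\mu$ has a rise $1$ on $[0,2]$, or $X^\mu_y-X^\mu_x\ge\frac12$ for some $0\le x<y\le2$ with $2\mu(y-x)\notin(1/q,q)$.
\end{itemize}
By Lemma~\ref{l:rise} and independence, $\prob(E_1\cap E_2)\ge cv^2e^{-v}$ for large $v$.

Suppose that $X^\mu_y-X^\mu_x\ge\frac12$ and $2\mu(y-x)\ge q$. Then $X^\lambda$, with $\lambda=\mu(1+q)/(2q)$, has a rise $d=(1+q)/4$, and $2\lambda d=\chi\mu$. If instead $2\mu(y-x)\le1/q$, the same is true with $q$ replaced by $1/q$, which leaves $\chi$ unchanged. By Lemma~\ref{l:rise}(b),
\[
 \prob(E_3)\le Cv^2e^{-\chi bv}=o(v^2e^{-v}).
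\]
So $(E_1\cap E_2)\setminus E_3$ has the required probability. We work on this event.

Let $s$ be the point of minimum of $W$ on $[0,1]$. By Lemma~\ref{l:basic}(b), every string ending in $[1,2]$ has an upper contact and a local minimum at $s$. By \eqref{run} and $E_1$, we have $|\eta_1'|\le\mu$ on $(s,1)$.

Let $T$ be the first time at which $X^v-\min_{[s,\,\cdot]}X^v=\frac12$, and let $y$ be the point of minimum of $X^v$ on $[s,T]$. Then $T\in(1,2]$ by $E_1$ and $E_2$. Lemma~\ref{l:basic}(b) on $[s,T]$ shows that $y$ is an upper contact of $\eta_T$. As in (a), $\eta_T$ has slope $v$ on $(y,T)$. By \eqref{run} and the choice of $T$, it has no $v$-run in $(s,T)$.

Let $(x,T)$ be the last $\mu$-run of $\eta_T$, so that $s\le x\le y$. By \eqref{id}, $X^\mu$ increases by at least $\frac12$ over each of $[x,T]$ and $[y,T]$. Since $E_3$ does not occur,
\[
 T-y>\frac1{2qv},\qquad y-x<(q^2-1)(T-y).
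\]
Also $|\eta_T'|\le\mu$ on $(s,x)$, since otherwise \eqref{run} or its mirror version would give a rise $1$. Therefore
\[
 |G_T-G_1|\ge|\varphi(v)|(T-y)-\varphi^*(v)(y-x)-3\varphi^*(\mu)
 \ge\frac{0.58\,|\varphi(v)|}{2.2\,v}-3\varphi^*(\mu).\qedhere
\]
\end{proof}

Assume now that \eqref{test} fails. It is enough to prove that $\limsup O_j/j=\infty$ a.s.

If $\varphi$ is not locally bounded, choose a bounded sequence $v_j$ with $|\varphi(v_j)|\ge j^2$. Lemma~\ref{l:osc}(a) and the Borel--Cantelli lemma give the claim.

Let $\varphi$ be locally bounded, and put $\beta_n:=\varphi^*(n)e^{-n/2}$. Call $n\ge1$ a \emph{record} if $\beta_n>\beta_m$ for all $1\le m<n$. Bounding each $\beta_n$ by the latest record value, we get
\[
 \infty=\sum_n\beta_nne^{-n/2}\le C\sum_{n\text{ record}}\beta_nne^{-n/2}.
\]
For a record $n\ge2$ we have $\varphi^*(n-1)<\varphi^*(n)$. So there is $v_n$ with $n-1<|v_n|\le n$ and $|\varphi(v_n)|\ge\varphi^*(n)/2$. Moreover,
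\[
 \varphi^*(bn)\le e^{(\lceil bn\rceil-n)/2}\varphi^*(n)=o(\varphi^*(n)/n).
\]
Let $\mathcal R$ be the set of sufficiently large records and $d_n:=\varphi^*(n)/(10n)$. By Lemma~\ref{l:osc}(b), for $n\in\mathcal R$ we have $O_j\ge d_n$ on a $j$-event of probability at least $cn^2e^{-n}$. Also $\sum_{n\in\mathcal R}d_nn^2e^{-n}=\infty$, so $d_n$ is unbounded on $\mathcal R$.

Fix $K>0$, and let $n_j$ be the least $n\in\mathcal R$ with $d_n\ge Kj$. Then
\[
 \sum_jn_j^2e^{-n_j}\ge c\sum_j\ \sum_{n\in\mathcal R:\,d_n\ge Kj}n^2e^{-n}
 =c\sum_{n\in\mathcal R}\lfloor d_n/K\rfloor\,n^2e^{-n}=\infty .
\]
By the Borel--Cantelli lemma, a.s.\ $O_j\ge Kj$ for infinitely many $j$. As $K$ is arbitrary, Theorem~\ref{t:strong} is proved.

\section{Central limit theorem}\label{s:clt}

Write $\|\psi\|^2:=\int\psi(u)^2e^{-2|u|}du$. Note that $\int|\psi|p\le C\|\psi\|$.

\begin{lemma}\label{l:var}
If $\|\psi\|<\infty$ and $J(\psi)=0$, then $\E Y(\psi)^2=2\sigma^2(\psi)$.
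\end{lemma}

\begin{proof}
First let $\psi$ be bounded with compact support. The function $D:=-2\Psi/g_0^2$ has the same properties. Choose absolutely continuous functions $H_\pm$ with $H_+-H_-=D$ and
\begin{equation}\label{pois}
 \eps H_\eps'+(a_2+e^{\eps u}g_2)\,\psi-\eps e^{\eps u}g_1D=0,\qquad\eps=\pm1 .
\end{equation}
These requirements are consistent: by \eqref{id1} and \eqref{id2}, the sum of the two equations reads $(g_0^2D)'=-2\psi p$.

When the particle is in the state $(u,\eps)$, add $H_\eps(u)$ to the $\psi$-energy of the faces emitted so far. This process jumps by $\psi(u)\ell$ at an emission without a turn, and by $\psi(u)\ell-\eps D(u)$ at a turn. By \eqref{pois}, it is a compensated sum of these jumps. Its increment over a cycle is $Y(\psi)$, because the particle returns to its initial state. Thus $\E Y(\psi)^2$ is the mean sum of the squared jumps, which is finite. By Lemma~\ref{l:cycle} it equals
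\[
 \sum_{\eps=\pm1}\int_\R g_0^2\Big[a_3\psi^2+e^{\eps u}\big(g_3\psi^2-2\eps g_2\psi D+g_1D^2\big)\Big]du .
\]
By \eqref{id2}, this is $2\sigma^2(\psi)$.

For general $\psi$ and $u\ge0$ we have $\Psi(u)=-\int_u^\infty\psi p$, whence
\[
 \frac{e^u|\Psi(u)|}{1+u}\le C\int_u^\infty|\psi(x)|e^{-x}\,(1+x-u)e^{-(x-u)}\,dx .
\]
The case $u\le0$ is symmetric. By Young's inequality, the function $e^{|u|}\Psi(u)/(1+|u|)$ has $L_2(\R)$-norm at most $C\|\psi\|$. The three coefficients in \eqref{var} are
\[
 O(e^{-2|u|}),\qquad O((1+|u|)^{-1}),\qquad O(e^{2|u|}(1+|u|)^{-2}).
\]
So $\sigma^2$ is a continuous quadratic form on $\{\psi:\|\psi\|<\infty,\ J(\psi)=0\}$. Approximate $\psi$ in this space by bounded, compactly supported $\psi_n$. Then $Y(\psi_n)$ is a Cauchy sequence in $L_2$, and it tends to $Y(\psi)$ in $L_1$ by Lemma~\ref{l:cycle}. Hence the identity passes to the limit.
\end{proof}

\begin{lemma}\label{l:conv}
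If $\psi$ is Borel and $\E Y(\psi)^2<\infty$, then $\|\psi\|<\infty$.
\end{lemma}

\begin{proof}
The contributions of the positive and the negative slopes to $Y(\psi)$ are independent, so both are square integrable. By symmetry it suffices to treat the first one.

Restrict to the event that the particle turns exactly once before returning to $0$. On this event, the turning point $v>0$ has density
\[
 w(v)=e^vg_1(v)\exp\Big(-2\int_0^vg_1(u)\cosh u\,du\Big)\asymp(1+v)^2e^{-2v},
\]
since $g_1\cosh u=1-1/u+O(e^{-2u})$ as $u\to\infty$. Given $v$, the contribution is a sum $\psi(v)\ell+U$ of two independent terms. The first comes from the turn, and $\E(\ell^2\mid v)=g_3/g_1\asymp(1+v)^{-2}$. The second is compound Poisson. For a.e.\ $v$ both terms are square integrable, and
\[
 \E(U\mid v)=2\int_0^v\psi a_2,\qquad \operatorname{Var}(U\mid v)=2\int_0^v\psi^2a_3 .
\]
Conditional variances add, so $\int w(v)\operatorname{Var}(U\mid v)\,dv<\infty$. This means that $\int_0^\infty\psi^2a_3w<\infty$. Since $a_2^2\le a_1a_3\le a_3$, we get $\psi a_2\sqrt w\in L_2(0,\infty)$.

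For $u<v$ we have $\sqrt{w(v)/w(u)}\le C(1+v-u)e^{-(v-u)}$. Young's inequality now gives $\int w(v)\,\E(U\mid v)^2dv<\infty$. So $U$ is square integrable on our event, and hence so is $\psi(v)\ell$. That is, $\int_0^\infty\psi(v)^2e^{-2v}dv<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Under \eqref{L2}, apply \eqref{dec} to $\psi=\varphi-J(\varphi)$. The variables $Y_i(\psi)$ are i.i.d.\ with mean $0$ and variance $2\sigma^2(\varphi)$, and $N(T)/T\to\frac12$ a.s. Anscombe's theorem on randomly indexed sums gives the asserted convergence.

For the converse, put $\psi:=\varphi-c$ and $\Sigma(T):=\sum_{i\le N(T)}Y_i(\psi)$. By \eqref{dec}, $\Sigma(T)/\sqrt T$ is bounded in probability. We show that $Y=Y(\psi)$ is square integrable, cf.\ \cite{GW2}. Let $\tau:=S_1-S_0$, and let $T_\lambda$ be an independent exponential time with mean $1/\lambda$. Summing over the cycle that contains $T_\lambda$, we get
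\[
 \E e^{i\theta\Sigma(T_\lambda)}=1-\E e^{-\lambda S_0}+\E e^{-\lambda S_0}\,\frac{1-\E e^{-\lambda\tau}}{1-\E e^{-\lambda\tau+i\theta Y}} .
\]
As $\lambda\to0$, the variables $\sqrt\lambda\,\Sigma(T_\lambda)$ are bounded in probability. Hence there is $\delta>0$ such that the fraction has modulus at least $\frac12$ for $\theta=\delta\sqrt\lambda$ and all small $\lambda$. Its numerator is at most $2\lambda$, so its denominator has modulus at most $4\lambda$. It follows that
\[
 1-\E\cos(\theta Y)\le6\lambda=6\theta^2/\delta^2 .
\]
Fatou's lemma gives $\E Y^2<\infty$, and Lemma~\ref{l:conv} gives \eqref{L2}.
\end{proof}

\section{The variance computation for quadratic function}\label{s:kin}

We prove \eqref{kin}. Let $\varphi(u)=u^2$, $J=\zeta(2)$ and $f(u):=\int_0^up=\frac12(u\coth u)'$. Define
\[
 x=(x_0,x_1,x_2):=\Big(\int_0^uy\coth y\,dy,\ -u^2-J,\ 2u\Big).
\]
Then $\psi=x_1+ux_2$ and $\Psi=x_0+fx_1-\frac12g_0^2x_2$; the second identity holds at $0$ and is checked by differentiation. After this substitution the integrand of \eqref{var} is a quadratic form in $x$. Its matrix is $M'(u)$, where $M$ is the symmetric matrix with entries
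\begin{gather*}
 M_{00}=\frac{4f}{g_0^2},\qquad M_{01}=\frac1{g_0^2}-\frac{2g_1}{g_0},\qquad M_{02}=-2g_1\sinh u,\\
 M_{11}=\frac f{g_0^2}-\frac f{u^2}+\frac{1-2g_1\cosh u}{u},\qquad M_{12}=-g_1\cosh u,\qquad M_{22}=f .
\end{gather*}
This is verified entry by entry from \eqref{gk}. Furthermore,
\[
 Mx'=2\Big(\frac1u-\coth u,\ \frac fu-\frac12,\ f\Big).
\]
Put $n(u):=(e^{2u}-1)^{-1}$ and $K(u):=\int_u^\infty yn(y)\,dy$. Then
\[
 K(0)=J/4,\qquad f=\tfrac12+(un)',\qquad x_0=\tfrac12(u^2+J)-2K .
\]
The function $\langle Mx,x\rangle$ vanishes at $0$. Expansion in powers of $e^{-2u}$ shows that it equals $2u^2+o(1)$ as $u\to\infty$. The integrand of \eqref{var} is even, so integration by parts gives
\begin{align*}
 \frac{\sigma^2}8&=\int_0^\infty\Big(u-\tfrac12\langle Mx',x\rangle\Big)du\\
 &=\int_0^\infty\Big[(u^2n-2K)+n(J-4K)-u(un)'+\frac{2K+J(un)'}{u}\Big]du .
\end{align*}
Expand $n=\sum_{j\ge1}e^{-2ju}$. The first three terms integrate to $-\zeta(3)/4$, $\zeta(3)/2$ and $J/4$. For the second one we use Euler's identity $\sum_{j,k\ge1}k^{-1}(j+k)^{-2}=\zeta(3)$. The integral of the last term is the limit, as $s\downarrow0$, of
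\[
 \int_0^\infty u^{s-1}\big(2K+J(un)'\big)du=\frac{\Gamma(s+1)}{2^ss}\Big[\frac{s+1}2\,\zeta(s+2)+J(1-s)\zeta(s)\Big].
\]
Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\ln(2\pi)$, this limit is $J+\frac12\zeta'(2)-\frac12J\ln(2\pi)$. Altogether
\[
 \sigma^2=2\zeta(3)+4\zeta'(2)+J\,(10-4\ln(2\pi)),
\]
which is \eqref{kin} for $r=1$. The general case follows by scaling.

\end{document}
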